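\documentclass[12pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The Complexity Threshold for Information Aggregation]{The Complexity Threshold for Information Aggregation under Machine Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how complex a learning algorithm must be for competitive prices to aggregate its users' information. Traders in a market with $m$ assets fit the best dependence tree of order $K$ to values, prices and private signals. \citet{EPZ} show that aggregation fails when $K=m=1$ and ask what happens when both numbers grow. We prove that the critical order is the number of assets. Suppose that traders and signals are numerous. If $K<m$, then in almost every economy all equilibria stay bounded away from informational efficiency, however small the supply noise. If $K>m$, then an open set of economies has equilibria that approach efficiency at the Bayesian rate, however many signals there are. Failure remains possible at every order, but it disappears at order two when trees are trained to predict each value from its own price and one signal.
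\end{abstract}

\maketitle

\section{Introduction}

Prices aggregate dispersed information only if traders can interpret them. A trader who leaves this task to an algorithm works with a simplified model of how values, prices and signals move together. Algorithms are becoming more powerful, which suggests that the simplification should matter less and less. But markets also produce many prices, and the meaning of each depends on the others. Whether aggregation survives therefore turns on the complexity of the algorithm relative to that of the market.

\citet{EPZ}, henceforth EPZ, provide a model in which this comparison can be made. They replace the Bayesian traders of \citet{Hellwig} by traders who fit a \citet{CL} tree to equilibrium data, and they prove that the price stays bounded away from efficiency as noise vanishes. Their market has one asset, and their trees allow each variable one parent. They close by asking how these two restrictions offset each other, and they suggest that richer algorithms may still fall short in richer markets.

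We answer this question for trees with up to $K$ parents per variable and markets with $m$ assets, in the style of \citet{Admati}. The outcome depends on whether $K$ is below or above $m$. Section \ref{sec:trees} describes the trees, and Section \ref{sec:model} describes the market.

Section \ref{sec:analysis} contains the two main results. When $K<m$ and there are enough traders and signals, aggregation fails in almost every economy (Theorem \ref{thm:below}). This confirms the suggestion of EPZ: a tree of any given order is defeated by a market with one more asset. When $K>m$, an open set of economies has equilibria whose information loss vanishes at the same rate as with Bayesian traders (Theorem \ref{thm:above}). The order needed does not grow with the number of signals. Each trader may ignore almost all of her data, because different traders act on different signals and prices combine their contributions.

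Section \ref{sec:examples} gives three examples. In the symmetric one-asset market, a second parent is enough to overturn the impossibility found by EPZ. With nearly redundant signals, aggregation fails at any fixed order. Finally, order two suffices for any number of assets when trees are trained to predict values rather than to fit all of the data.

The equilibrium concept is that of EPZ, and so is the observation that an informative price can displace the links between values and signals. Their proof shows that near efficiency no optimal tree contains such a link. At higher orders optimal trees can contain them, so we need a different argument. Beliefs represented by graphs are studied by \citet{Spiegler}, and beliefs that minimize divergence by \citet{EP}. \citet{MTV} study asset prices when investors' models have a bounded number of factors. \citet{Shimao} shows that better processing of public data can crowd private information out of prices. \citet{Allen} and \citet{Jordan} compare the dimensions of prices and signals when traders are Bayesian. In our market the number of prices always suffices to carry all relevant information, and the constraint lies in the algorithm.

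Our positive results adapt several earlier ideas. Bounding traders' profits by the losses of noise traders is a quantitative form of the no-trade argument of \citet{MS}. Fixed points in the signal weights are used for Bayesian traders by \citet{Hellwig} and \citet{Lou}. The last example is close in spirit to \citet{Collina} and \citet{KRR}, where learners pool information by regressing on one another's forecasts, without a market. \citet{FGG} stress that a network that fits the joint distribution well can predict poorly.

\section{Higher order Chow-Liu trees}\label{sec:trees}

A \emph{tree of order $K$} on a finite set of variables is a directed acyclic graph $R$ in which the parents $R(x)$ of each variable $x$ are mutually adjacent and number at most $K$. The \emph{family} of $x$ is $F(x)=R(x)\cup\{x\}$. The tree approximates a density $\nu$ by $\nu_R=\prod_x\nu(x\mid R(x))$. It is \emph{optimal} if it minimizes $D_{KL}(\nu\|\nu_R)$ among trees of order $K$. The case $K=1$ is due to \citet{CL}, and the general case is studied by \citet{Srebro}. From now on, ``tree'' means a tree of order $K\geq1$.

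We use the following standard facts \citep{Lauritzen,Diestel}. A \emph{clique} is any set of mutually adjacent variables. The density $\nu_R$ depends only on the undirected graph of $R$, and it agrees with $\nu$ on every clique. The undirected graphs that arise are the chordal graphs whose cliques have at most $K+1$ members. Such a graph can be oriented so that any given clique comes first, in any order. An induced subgraph $R[X]$ of a tree is a tree, and so is the result of gluing two trees along a common clique, possibly empty. No tree has the complete graph on $K+2$ vertices as a minor.

\subsection{Normal variables}

Let $\nu=N(0,S)$ with $S$ nonsingular. Write $\Theta_R(S)$ for the inverse covariance matrix of $\nu_R$, and define
\begin{equation}\label{eq:L}
L_R(S)=\sum_x\ln\Var(x\mid R(x))=\sum_x\ln\frac{\det S_{F(x)}}{\det S_{R(x)}} .
\end{equation}
The next lemma is classical \citep{Dempster,Lauritzen}.

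\begin{lem}\label{lem:normal}
A tree is optimal if and only if it minimizes $L_R(S)$. With submatrices padded by zeros,
\begin{equation}\label{eq:Theta}
\Theta_R(S)=\sum_x\left((S_{F(x)})^{-1}-(S_{R(x)})^{-1}\right),
\end{equation}
so $\Theta_R(S)$ vanishes at pairs of distinct nonadjacent variables. The divergence is zero if and only if $S^{-1}$ also vanishes at those pairs. For every positive definite $S'$,
\begin{equation}\label{eq:concave}
L_R(S')\leq L_R(S)+\tr\left(\Theta_R(S)(S'-S)\right).
\end{equation}
\end{lem}

\section{Asset market model}\label{sec:model}

There are $m$ risky assets with values $v\sim N(0,\Sigma_v)$, and a safe asset with unit return. There are $I$ types of trader, each of mass one. Type $i$ has CARA utility with risk tolerance $r^i>0$ and observes the prices and $J$ signals,
\[
s^i=C^iv+\epsilon^i,\qquad \epsilon^i\sim N(0,\Sigma^i).
\]
Supply is $u\sim N(0,\Sigma_u)$, and $\sigma_u^2=\tr\Sigma_u$. The vectors $v,\epsilon^1,\dots,\epsilon^I,u$ are independent, with positive definite covariance matrices. Risk tolerances are fixed throughout. An \emph{economy} is a list $(\Sigma_v,(C^i,\Sigma^i)_i)$, so economies form an open subset of a Euclidean space.

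Let $s=(s^1,\dots,s^I)$ and $\Omega=\Var(v\mid s)$. The full-information forecast is
\[
f=\E[v\mid s]=Ws=\sum_i\Omega\,(C^i)^\top(\Sigma^i)^{-1}s^i .
\]
An economy is \emph{regular} if $\Var(v,s^i,f)$ is nonsingular for every $i$. This holds whenever, for each $i$, the rows of the other types' matrices $C^{i'}$ span $\mathbb R^m$.

As in EPZ, prices $p$ are linear in $(s,u)$. Type $i$ fits a tree to the covariance matrix $S^i$ of $(v,s^i,p)$. We allow the algorithm to add a ridge term $\kappa\geq0$ to the variance of each price in $S^i$. The model of EPZ is the case $K=m=1$, $\kappa=0$, $C^i=\one$.

A trader with tree $R$ has the usual mean-variance demand under $\nu_R$. In terms of the blocks of $\Theta=\Theta_R(S^i)$, it is
\begin{equation}\label{eq:demand}
\begin{aligned}
x^i_R&=r^i\Var_R(v\mid s^i,p)^{-1}\left(\E_R[v\mid s^i,p]-p\right)\\
&=-r^i\Theta_{vs}s^i-r^i(\Theta_{vv}+\Theta_{vp})p .
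\end{aligned}
\end{equation}

\begin{defn}
An \emph{equilibrium} is a linear price $p$, for which each $S^i$ is nonsingular, and a distribution $\mu^i$ over trees for each type, such that:
\begin{enumerate}
\item every tree with $\mu^i(R)>0$ is optimal for $S^i$; and
\item $\sum_i\sum_R\mu^i(R)x^i_R=u$ for every $(s,u)$.
\end{enumerate}
\end{defn}

We say that type $i$ \emph{uses} $R$ if $\mu^i(R)>0$. Aggregate demand has the form $\Gamma s-Bp$, where $\Gamma=(\Gamma^1,\dots,\Gamma^I)$ and
\begin{equation}\label{eq:aggregate}
\Gamma^i=-r^i\sum_R\mu^i(R)\,\Theta_{vs},\qquad
B=\sum_ir^i\sum_R\mu^i(R)\,(\Theta_{vv}+\Theta_{vp}).
\end{equation}

The \emph{information loss} of a price is
\[
\ell(p)=\E\left|f-\E[v\mid p]\right|^2=\tr\Var(v\mid p)-\tr\Var(v\mid s).
\]
With one asset, it is proportional to the gap in squared correlation studied by EPZ.

\begin{defn}
Aggregation \emph{fails} in an economy if there is $\delta>0$ such that $\ell(p)\geq\delta$ in every equilibrium, for every $\Sigma_u$ and every $\kappa\geq0$. Aggregation \emph{succeeds} if there is a constant $c$ such that, for $\kappa=0$ and every sufficiently small $\Sigma_u$, some equilibrium has $\ell(p)\leq c\,\sigma_u^{2/3}$.
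\end{defn}

The exponent $2/3$ is the one that Bayesian traders attain in the symmetric one-asset market. This can be read off the solution in \citet{Kyle}, which EPZ reproduce in their Section 5.1.1.

\section{Analysis}\label{sec:analysis}

We first treat existence and then locate the threshold. Proofs are in the appendix.

\subsection{Existence}

\begin{thm}\label{thm:exists}
If $\kappa>0$, an equilibrium exists for every $K$, every economy and every $\Sigma_u$.
\end{thm}

An arbitrarily small ridge keeps the fitted model continuous when prices become nearly collinear. We do not claim general existence at $\kappa=0$. Neither main result depends on the ridge: the bound in the first is uniform over $\kappa\geq0$, and the equilibria in the second have $\kappa=0$.

\subsection{Equilibrium information below the threshold}

\begin{thm}\label{thm:below}
Suppose that $K<m$, $I>3m^2$ and $(m-K)J>2mK$. Then aggregation fails in every economy outside a closed set of measure zero.
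\end{thm}

The condition on $J$ holds for all $K<m$ once $J\geq2m^2$. If traders have as many signals as there are assets, it holds for $K<m/3$.

The proof starts from a count. For prices to be nearly efficient, aggregate demand for every asset must respond to every signal. By \eqref{eq:demand}, each such response requires an edge, so a type needs $mJ$ edges. A tree has at most $K(J+2m)$.

This count alone proves nothing, because traders of one type can divide themselves among many trees that together cover every edge. The trees must be tied in fit, but prices are endogenous and can adjust to create ties. Indeed, this is how aggregation succeeds in Theorem \ref{thm:above}. The main step is to control the ties. Market-wide quantities have at most $3m^2$ degrees of freedom, so they cannot be tuned to every type. For some type, trees can tie in the limit only if their fits agree identically as functions of that type's parameters. Factoring these functions shows that all its optimal trees draw on the same information about $f$ to explain each signal. If the trees jointly link a signal to all $m$ values, then each one must link it to at least $m$ values or prices. The count now applies.

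\subsection{Equilibrium information above the threshold}

\begin{thm}\label{thm:above}
Suppose that $K>m$ and $I\geq2$.
\begin{enumerate}
\item[(a)] For every $J\geq K+m$, aggregation succeeds on a nonempty open set of economies.
\item[(b)] If $K\geq m+\max\{m,J\}-1$ and $(I-1)J\geq m$, aggregation succeeds in every economy outside a closed set of measure zero.
\end{enumerate}
\end{thm}

When $K>m$, a tree has room for a clique made of all the prices, one value and one signal. An edge inside this clique picks up only the part of the signal that prices have missed. Trading on it is profitable, and the algorithm favors the signals for which that part is largest. Total profits cannot exceed the losses of noise traders, so little can be missed when noise is small.

If $K<2m-1$, there is a further obstacle. No tree can link all values and prices to one another. Beliefs then remain misspecified even at efficient prices, and a given tree may be able to bring signals to bear on only a few assets. The proof of (a) uses a congestion effect. When more traders omit a given link between a value and a price, prices adjust in a way that makes the link more costly to omit. Market clearing therefore spreads traders across trees, and every asset is covered by someone.

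The two theorems give the threshold.

\begin{cor}
Let $I>3m^2$, $J\geq\max\{2m^2,K+m\}$ and $K\neq m$. The set of economies with equilibria of arbitrarily small information loss has positive measure if and only if $K>m$.
\end{cor}

\section{Examples}\label{sec:examples}

The first two examples show that both outcomes occur above the threshold. The third changes the training criterion.

\subsection{One asset}\label{sec:one}

Let $m=1$, $I\geq2$, $J\geq2$, $C^i=\one$ and $\Sigma^i=\sigma_\epsilon^2\Id$. With $K=1$, Theorem 2 of EPZ bounds the price away from efficiency. With $K=2$, aggregation succeeds in this economy and in all nearby ones, for every $J$. In the equilibrium we construct, each trader conditions on the price and at most one of her $J$ signals, yet the price approaches the forecast based on all $IJ$ of them. The appendix gives the details.

\subsection{Redundant signals}

\begin{thm}\label{thm:redundant}
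For any $K$ and $m$, if $I>3m^2$ and $J\geq2m(K+1)$, then aggregation fails on a nonempty open set of economies.
\end{thm}

In these economies, signals come in groups of $K+1$ that nearly satisfy a linear identity. Recording such an identity improves the fit enormously, so the algorithm records all of them. It then has no room to connect every signal to the values.

\subsection{Benchmark: training on values}

Suppose instead that, for each asset $k$, a trader regresses $v_k$ on $p_k$ and one signal $s^i_j$, choosing $j$ to minimize the residual variance. She treats the residuals as independent, so her demand for asset $k$ is
\[
r^i\,\frac{\E[v_k\mid p_k,s^i_j]-p_k}{\Var(v_k\mid p_k,s^i_j)} .
\]
These are the beliefs of a tree of order two in which $v_k$ has parents $p_k$ and $s^i_j$. Equilibrium again requires a linear price, optimal choices and market clearing.

\begin{thm}\label{thm:values}
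With training on values, in every economy $\E|p-f|^2=O(\sigma_u^{2/3})$ as $\sigma_u\to0$, uniformly over equilibria. If the economy is regular, an equilibrium exists for all sufficiently small $\Sigma_u$.
\end{thm}

Trees of order two are thus expressive enough for any number of assets and signals. For $K\geq2$, the failures in Theorems \ref{thm:below} and \ref{thm:redundant} come from the criterion that selects among trees.

\section{Conclusion}

When traders fit a model to all of their data, the complexity needed for aggregation is set by the number of prices. Below that level, aggregation generically fails in large markets. Above it, aggregation is robustly possible with any amount of private data. The boundary case $K=m$ is settled by EPZ for one asset and remains open for $m\geq2$. We also leave open the size of the loss in Theorem \ref{thm:below}, and whether inefficient equilibria can coexist with those of Theorem \ref{thm:above}.

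\appendix
\section{Proofs}

We write $\|\cdot\|$ for the $L^2$ norm of a random vector, and $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Frobenius inner product and norm. The nearest-point projection onto a compact convex set is $\Pi$. The equation $x=\Pi(x+b)$ says that $b$ lies in the normal cone at $x$. It is unaffected by multiplying $b$ by a positive number, and it forces $b=0$ at an interior point.

The matrix $S^i$ is the covariance matrix of $(v,s^i,\hat p)$, where $\hat p=p+\sqrt\kappa\,\zeta$ and $\zeta$ is an independent standard normal vector. Note that $v-f$ is independent of $(s,u,\zeta)$.

\subsection{Proof of Lemma \ref{lem:normal}}

Each factor of $\nu_R$ is the ratio of the marginal densities of $F(x)$ and $R(x)$. This gives \eqref{eq:Theta} and $2D_{KL}(\nu\|\nu_R)=L_R(S)-\ln\det S$.

Consider minimizing the strictly convex function $\tr(\Theta S-\Id)-\ln\det\Theta$ over positive definite $\Theta$ supported on the diagonal and the edges. The first-order condition is that $\Theta^{-1}$ agree with $S$ on those entries, and $\Theta_R(S)$ satisfies it. The minimum value is $L_R(S)$. It equals the unconstrained minimum $\ln\det S$ exactly when $S^{-1}$ is feasible. Using $\Theta_R(S)$ as a candidate in the problem for $S'$ gives \eqref{eq:concave}. \qed

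\subsection{Proof of Theorem \ref{thm:exists}}

Linear prices form a Euclidean space under $\|\cdot\|$.

\begin{lem}\label{lem:ball}
Suppose that each type chooses among finitely many models, whose demands and fits are continuous on a closed ball of prices with center $p_0$. Suppose that at each boundary point $p$, every profile of optimal mixtures gives an excess demand $y$ with $\E[y\cdot(p-p_0)]<0$. Then the ball contains an equilibrium price.
\end{lem}

\begin{proof}
Map $(p,\mu)$ to the pairs $(\Pi(p+y),\mu')$, where $y$ is the excess demand at $(p,\mu)$ and $\mu'$ is optimal at $p$. Kakutani's theorem gives a fixed point. On the boundary, $y$ would be a nonnegative multiple of $p-p_0$, which is excluded. So $p$ is interior and $y=0$.
\end{proof}

If $\kappa>0$, then $S^i$ is nonsingular for every $p$, so demands and fits are continuous. Take a set of variables appearing in \eqref{eq:Theta}. Let $v'$ be its values and $w$ its other members. The $(v',w)$ block of its inverse covariance matrix, applied to $w$, is $-\Var(v'\mid w)^{-1}\E[v'\mid w]$. This is bounded in $L^2$ uniformly in $p$, because $\Var(v'\mid w)\succeq\Var(v'\mid s)$. Hence $\|\Theta_{vs}s^i+\Theta_{vp}\hat p\|\leq c$ for a constant $c$. Averaging over $\zeta$ gives the same bound with $p$ in place of $\hat p$.

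The fitted variances are correct, so $\Theta_{vv}^{-1}\preceq\Var_R(v)\preceq(\tr\Sigma_v)\Id$. By \eqref{eq:demand},
\[
\E[x^i_R\cdot p]\leq r^i\left(c\|p\|-\|p\|^2/\tr\Sigma_v\right).
\]
Lemma \ref{lem:ball} therefore applies to a large ball centered at zero. \qed

\subsection{Proof of Theorem \ref{thm:below}}

Call an economy \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$. Almost every economy is generic. Call the $2m$ values and prices the \emph{market variables}. The following lemma holds for every $K$.

\begin{lem}\label{lem:dense}
Let $I>3m^2$. In a generic economy, take a sequence of equilibria with $\ell(p)\to0$, along which $\Sigma_u$ and $\kappa$ may vary. Then, along a subsequence, some type uses a tree in which every signal is adjacent to at least $m$ market variables.
\end{lem}

\begin{proof}
The economy is regular, since it is generic and $(I-1)J\geq m$. We suppress the sequence index and pass to subsequences freely. In particular, the set of trees used by each type is constant.

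\emph{Step 1: limits of the signal weights.} Market clearing gives $Bp=z$, where $z=\Gamma s-u$. Since $\Var(z)$ is nonsingular, $p$ and $z$ span the same $m$-dimensional space. Since $\bar v=\E[v\mid p]\to f$ and $\Var(f)$ is nonsingular, $\bar v$ eventually spans it too.

For each $k$, write $z_k$ as a linear combination of the coordinates of $\bar v$, and let $t_k$ be a coefficient of largest absolute value. We may assume that $z_k/t_k\to a^k\cdot f$, where $a^k\in\mathbb R^m$ has a coordinate equal to one. Taking covariances with $s$ shows that row $k$ of $\Gamma$ satisfies
\begin{equation}\label{eq:rows}
\Gamma_{k\cdot}/t_k\to(a^k)^\top W .
\end{equation}

\emph{Step 2: limits of the fits.} For a set $X$ of coordinates of $(v,\hat p)$, the matrices $\Var(\E[f\mid X])$ are bounded, so we may assume that they converge to a matrix $Q_X$. These limits are positive semidefinite and increasing in $X$, and
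\begin{equation}\label{eq:rank}
\operatorname{rank}Q_X\leq|X| .
\end{equation}
The range of $Q_{\{v_k\}}$ is spanned by $\Cov(f,v_k)$, which is column $k$ of $\Var(f)$.

Fix a type. Put $V=\Var(s^i)$ and $M=C^i\Sigma_v\Var(f)^{-1}$. The residual $s^i-Mf$ is independent of $(v,f)$. Its projection on $(v,p,\zeta)$ equals its projection on $(v,\bar v)$, which tends to zero. So its projection on every $X$ tends to zero. For each set $T$ of signals, it follows that
\[
\det\Var(s^i_T\mid X)\to\Delta_{T,Q_X},\qquad\text{where }\Delta_{T,Q}=\det\left(V_T-M_TQM_T^\top\right).
\]
Here $V_T$ is a principal submatrix of $V$, and $M_T$ consists of the rows of $M$ in $T$. The limit is positive by regularity.

Give the set $T\cup X$ the \emph{label} $(T,Q_X)$. We have $\det S^i_{T\cup X}=\det\Var(X)\det\Var(s^i_T\mid X)$. So \eqref{eq:L} gives
\[
\exp L_R(S^i)=b_R\,(\Phi_R+o(1)),\qquad
\Phi_R=\prod_x\frac{\Delta_{\text{label of }F(x)}}{\Delta_{\text{label of }R(x)}},
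\]
where $b_R$ is a ratio of products of principal minors of $\Var(v,\hat p)$. The numbers $b_R$ need not have positive limits. However, if the type uses both $R$ and $R'$, their fits are equal, and so
\begin{equation}\label{eq:tie}
b_R/b_{R'}\to c^i_{RR'}:=\Phi_{R'}/\Phi_R\in(0,\infty).
\end{equation}

\emph{Step 3: a type to which the market is not tuned.} Let $\mathbb F$ be the field generated by the entries of $\Sigma_v$, $\Var(f)$ and all the $Q_X$, by all the numbers $c^i_{RR'}$, and by the coordinates of $a^1,\dots,a^m$.

Apart from the $a^k$, each generator is the limit of a fixed rational function, with rational coefficients, of
\[
\left(\Sigma_v,\ \Var(f),\ \Cov(v,\hat p),\ \Var(\hat p)\right).
\]
Here we use $\Cov(f,v)=\Var(f)$ and $\Cov(f,\hat p)=\Cov(v,\hat p)$. This list has $N=\frac32m(m+1)+m^2$ coordinates. Any $N+1$ rational functions of $N$ variables satisfy a nonzero polynomial relation over $\mathbb Q$, and the relation passes to finite limits. Hence $\mathbb F$ has transcendence degree at most $N+m(m-1)$.

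Suppose that for every $i$ the coordinates of $(C^i,\Sigma^i)$, which number $h$ say, were algebraically dependent over $\mathbb F$. Adjoining them all to $\mathbb F$ would give a field containing every coordinate of the economy, and so
\[
\tfrac12m(m+1)+Ih\leq N+m(m-1)+I(h-1).
\]
This says that $I\leq3m^2$, a contradiction. So we can fix a type $i$ whose coordinates are algebraically independent over $\mathbb F$. The same is then true of the coordinates of its $(M,V)$, which are obtained from $(C^i,\Sigma^i)$ by an invertible polynomial substitution over $\mathbb F$.

\emph{Step 4: this type uses every edge $\{v_k,s^i_j\}$.} The matrix $\Omega=\Sigma_v-\Var(f)$ has entries in $\mathbb F$, and $\Omega a^k\neq0$. So entry $j$ of $(a^k)^\top\Omega(C^i)^\top(\Sigma^i)^{-1}$ is a nonzero rational function over $\mathbb F$, evaluated at $(C^i,\Sigma^i)$. By Step 3, its value is nonzero. By \eqref{eq:rows}, $\Gamma^i_{kj}\neq0$ eventually. By \eqref{eq:Theta} and \eqref{eq:aggregate}, some tree used by type $i$ contains $\{v_k,s^i_j\}$.

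\emph{Step 5: tied trees share their maximal labels.} Regard $(M,V)$ as indeterminates. For $T\neq\emptyset$, the polynomial $\Delta_{T,Q}$ is irreducible over $\mathbb R$. Indeed, the determinant of a symmetric matrix of indeterminates is irreducible, and $(M,V)\mapsto(M,V-MQM^\top)$ is a polynomial automorphism. Distinct labels give nonproportional polynomials. To see this, first set $M=0$, which identifies $T$ and the constant of proportionality. Then set $V=\Id$ and keep only one row $M_j$, with $j\in T$. The result is $1-M_jQM_j^\top$, which identifies $Q$.

If type $i$ uses $R$ and $R'$, then by \eqref{eq:tie} and Step 3, $\Phi_{R'}=c^i_{RR'}\Phi_R$ is an identity of rational functions. By unique factorization, every label with $T\neq\emptyset$ has the same net exponent in $\Phi_R$ and in $\Phi_{R'}$.

Order labels by $(T,Q)\leq(T',Q')$ if $T\subset T'$ and $Q\preceq Q'$. Let $\omega$ be maximal among the labels of the families of $R'$, with a nonempty set of signals. We claim that its net exponent is positive. If a parent set $R'(x)$ has label $\omega$, then so does the family of $x$, by maximality. So no variable contributes negatively to the exponent. Moreover, $R'(x)$ is then a nonempty clique, so it lies in the family of its last member. That member precedes $x$, and its family also has label $\omega$. Hence the first variable whose family has label $\omega$ has a parent set with a different label, and it contributes $+1$. This proves the claim. It follows that $\omega$ is also the label of a family of $R$.

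\emph{Step 6: conclusion.} Fix a tree $R$ used by type $i$ and a signal $j$. Let $X_j$ be the set of market variables adjacent to $s^i_j$ in $R$. For each $k$, Step 4 gives a used tree $R'$ with a family containing $v_k$ and $s^i_j$. The label of this family lies below a maximal one. By Step 5, that maximal label belongs to a family $T\cup X$ of $R$. Then $j\in T$, so $X\subset X_j$ and
\[
Q_{\{v_k\}}\preceq Q_X\preceq Q_{X_j}.
\]
Thus the range of $Q_{X_j}$ contains every column of $\Var(f)$. By \eqref{eq:rank}, $|X_j|\geq m$.
\end{proof}

The tree in Lemma \ref{lem:dense} has at least $mJ$ edges. Every tree has at most $K(J+2m)$ edges, which is less than $mJ$ by assumption. So aggregation fails in every generic economy.

By \eqref{eq:L} and \eqref{eq:Theta}, the equilibrium conditions and the inequality $\ell(p)<\delta$ are semialgebraic in the parameters, the price coefficients and $\mu$. By the Tarski--Seidenberg theorem, the set of economies in which aggregation does not fail is semialgebraic. A semialgebraic set of measure zero has a closure of measure zero \citep[Chapter 2]{BCR}. \qed

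\subsection{Proof of Theorem \ref{thm:above}}

Throughout, $K>m$ and $\kappa=0$. Call a tree \emph{admissible} if the values form a clique, the prices form a clique, and every signal is adjacent to every price. A tree \emph{anchors} asset $k$ if $v_k$ is adjacent to every price. An admissible tree is \emph{layered} if it anchors every asset whose value is adjacent to a signal.

We first derive a sufficient condition for success. We then verify it for part (b) and for part (a).

\subsubsection{A sufficient condition}

Let $\Xi^i=\Cov(v,s^i\mid p)$, and put $H^i_R=L_{R[s]}(\Var(s^i\mid p))$. For a layered tree, define its \emph{gain} $g^i_R$ by
\begin{equation}\label{eq:split}
L_R(S^i)=L_{R[v,p]}+H^i_R-g^i_R .
\end{equation}
Here $L_{R[v,p]}$ is evaluated at $\Var(v,p)$, so it does not depend on the type.

\begin{lem}\label{lem:layered}
Let $R$ and $R'$ be layered, and let $\Theta=\Theta_R(S^i)$.
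\begin{enumerate}
\item[(i)] We have $0\leq g^i_R\leq-2\langle\Theta_{vs},\Xi^i\rangle$. If $\Xi^i=0$, then $\Theta_{vs}=0$.
\item[(ii)] The union of $R'[v,p]$ and $R[p,s]$ is a layered tree with gain zero. If $R'$ anchors $k$, then adding the edge $\{v_k,s^i_j\}$ gives a layered tree with gain
\[
\gamma^i_{kj}=-\ln\left(1-\operatorname{Corr}(v_k,s^i_j\mid p)^2\right).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $O$ be the set of anchored values. Orient $R$ with the prices first and $O$ next. Then no market variable has a signal as a parent, and every signal has all prices as parents. Let $R^\circ=R[O,s]$ and $\tilde S=\Var(O,s^i\mid p)$. Let $\tilde S^0$ be $\tilde S$ with its off-diagonal blocks set to zero. By \eqref{eq:L},
\[
g^i_R=L_{R^\circ}(\tilde S^0)-L_{R^\circ}(\tilde S).
\]
This is nonnegative, since passing to $\tilde S^0$ amounts to removing the values from each signal's parents.

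Only the terms of \eqref{eq:Theta} indexed by signals contribute to $\Theta_{vs}$, and the sets in those terms contain all prices. Hence $\Theta_{vs}$ is the off-diagonal block of $\Theta_{R^\circ}(\tilde S)$, padded with zero rows. It vanishes if $\Xi^i=0$, and \eqref{eq:concave} gives the upper bound on $g^i_R$.

(ii) The first graph is glued along the clique of prices. For the second, glue $R'[v,p]$ to the clique $p\cup\{v_k,s^i_j\}$ along $p\cup\{v_k\}$. Then glue on $R[p,s]$ along $p\cup\{s^i_j\}$. The new clique has $m+2\leq K+1$ members. The gains follow from \eqref{eq:L}, with $s^i_j$ placed first among the signals.
\end{proof}

The hypotheses of the next lemma concern only fully revealing prices.

\begin{lem}\label{lem:sufficient}
Fix a regular economy. Let $\mathcal D$ be a closed cube in $\mathbb R^{m\times m}$, and let $A(D)$ be an invertible matrix that depends continuously on $D\in\mathcal D$. Suppose that the following hold at the prices $p=A(D)f$.
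\begin{enumerate}
\item[(H1)] Every optimal tree of every type is layered.
\item[(H2)] If $\mu$ is a profile of optimal mixtures and $D=\Pi(D+B)$, with $B$ as in \eqref{eq:aggregate}, then $D$ is interior and each asset is anchored by a tree that some type uses.
\end{enumerate}
Then aggregation succeeds in a neighborhood of the economy.
\end{lem}

\begin{proof}
\emph{Step 1: a profit bound.} Take a nearby economy and any $\Sigma_u$. For $\Gamma\in\mathbb R^{m\times IJ}$, put $z=\Gamma s-u$ and
\[
\bar v=\E[v\mid z],\qquad\ell=\|f-\bar v\|^2,\qquad\Xi=\Cov(v,s\mid z)=\Cov(f-\bar v,s).
\]
These are continuous and bounded in $\Gamma$. Since $f-\bar v$ is orthogonal to $z$,
\begin{equation}\label{eq:profit}
\ell=\langle W,\Xi\rangle\leq|W|\,|\Xi|,\qquad
\langle\Gamma,\Xi\rangle=\E[u\cdot(f-\bar v)]\leq\sigma_u\sqrt\ell .
\end{equation}

\emph{Step 2: a modified fixed point problem.} Our candidate price is $p=A(D)\bar v$. Choose the neighborhood and $\eta>0$ so small that, whenever $\ell\leq2\eta$, the matrices $S^i$ lie in a fixed compact set of positive definite matrices. In that region $p$ and $z$ span the same space, so $z=Pp$ with $P=\Cov(z,p)\Var(p)^{-1}$.

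Given $\mu$, let $\hat\Gamma s-Bp$ be aggregate demand at this price, as in \eqref{eq:aggregate}. The market clears if $\hat\Gamma=\Gamma$ and $B=P$.

Let $\chi\in[0,1]$ be a continuous function of $\ell$ that equals $1$ for $\ell\leq\eta/2$ and $0$ for $\ell\geq\eta$. When $\ell<2\eta$, map $(\Gamma,D,\mu)$ to the triples
\[
\left(\chi\hat\Gamma+(1-\chi)\Xi,\ \ \Pi(D+B-P),\ \ \mu'\right),\qquad\mu'\text{ optimal at }p .
\]
When $\ell\geq2\eta$, map it to all triples whose first component is $\Xi$. This correspondence has a closed graph and nonempty convex values, and its first component is bounded. By Kakutani's theorem, it has a fixed point.

\emph{Step 3: fixed points with $\ell<\eta$.} We claim that the neighborhood, $\eta$ and a number $c_0>0$ can be chosen so that, for all small $\Sigma_u$, every fixed point with $\ell<\eta$ has three properties. All used trees are layered. The matrix $D$ is interior, so that $B=P$. Each asset is anchored by a tree to which some type gives weight at least $c_0$.

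If not, take counterexamples along which $\eta$, $c_0$ and $\sigma_u$ tend to zero, the economy tends to the given one, and $(D,\mu)$ converges with constant supports. The matrices $S^i$ converge to those of the price $A(D)f$. So the used trees are optimal in the limit, and they are layered by (H1). Since $\Xi\to0$, Lemma \ref{lem:layered}(i) and continuity give $\hat\Gamma\to0$. Hence $\Gamma\to0$, $z\to0$ and $P\to0$. The limit therefore satisfies $D=\Pi(D+B)$. By (H2), all three properties hold eventually, a contradiction.

\emph{Step 4: missed information is profitable.} Take a fixed point with $\ell<\eta$. Let $\gamma=\gamma^i_{kj}$ be the largest of the gains in Lemma \ref{lem:layered}(ii), over all types, assets and signals. Conditional variances are bounded above, so $\gamma\geq c_1|\Xi|^2$. Here and below, constants are positive and independent of $\Sigma_u$.

Let $R$ be the tree to which type $i$ gives most weight. Let $R'$ be a tree that anchors $k$ and has weight at least $c_0$ for some type $i'$. Type $i$ could join $R'[v,p]$ to $R[p,s]$ and add $\{v_k,s^i_j\}$. Type $i'$ could join $R[v,p]$ to $R'[p,s]$. By optimality and \eqref{eq:split},
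\[
L_{R[v,p]}-g^i_R\leq L_{R'[v,p]}-\gamma,\qquad
L_{R'[v,p]}-g^{i'}_{R'}\leq L_{R[v,p]} .
\]
Adding gives $g^i_R+g^{i'}_{R'}\geq\gamma$. Both trees have weights bounded away from zero, and all gains are nonnegative. Lemma \ref{lem:layered}(i) and \eqref{eq:aggregate} now give $\langle\hat\Gamma,\Xi\rangle\geq c_2|\Xi|^2$.

\emph{Step 5: conclusion.} At any fixed point, $\Gamma=\Xi$ if $\ell\geq\eta$, and otherwise $\Gamma$ is a convex combination of $\hat\Gamma$ and $\Xi$. In both cases $\langle\Gamma,\Xi\rangle\geq c_3|\Xi|^2$. By \eqref{eq:profit},
\[
c_3\,\ell^2\leq|W|^2\sigma_u\sqrt\ell ,
\]
so $\ell\leq c\,\sigma_u^{2/3}$. For small $\sigma_u$ this is below $\eta/2$. Then $\chi=1$, so $\Gamma=\hat\Gamma$, and $B=P$ by Step 3. The fixed point is an equilibrium.
\end{proof}

\subsubsection{Part (b)}

\begin{lem}\label{lem:anchored}
Suppose that in a regular economy, at $p=f$, every optimal tree is admissible and anchors every asset. Then aggregation succeeds in a neighborhood of the economy.
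\end{lem}

\begin{proof}
Let $A(D)=(\Omega^{-1}+D)^{-1}\Omega^{-1}$ on a small cube centered at zero. By continuity, trees that are optimal at $A(D)f$ are optimal at $f$, so (H1) holds. At $p=A(D)f$, values and signals are independent given prices, and these trees fit the law of $v$ given $(s^i,p)$ exactly. Thus $\Theta_{vv}=\Omega^{-1}$ and $\Theta_{vp}=-(\Omega^{-1}+D)$, so $B=-(\sum_ir^i)D$. The only solution of $D=\Pi(D+B)$ is $D=0$, which gives (H2).
\end{proof}

Under the assumptions of (b), almost every economy is regular. At $p=f$, the $(v,s)$ block of $(S^i)^{-1}$ is zero. The graph formed by the cliques $v\cup p$ and $p\cup s^i$ is a tree of order $K$, and it has zero divergence. So every optimal tree contains each edge at which $(S^i)^{-1}$ is nonzero.

The $(v,v)$, $(v,p)$, $(p,p)$ and $(p,s)$ blocks are nonzero matrices when $C^i\neq0$. Changes of basis in $v$ and in $s^i$ carry economies to economies, and they can make any given entry of these blocks nonzero. Each entry is therefore a nonzero rational function of the economy. Outside a proper algebraic subset, the economy is regular and none of these entries vanishes. Lemma \ref{lem:anchored} then applies.

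\subsubsection{Part (a)}

Let $d=K-m\geq1$. Say that a tree \emph{omits} the ordered pair $(k,l)$ if $v_k$ and $p_l$ are not adjacent. We treat the case $d\leq m-2$ first and the simpler case $d\geq m-1$ at the end.

\emph{Step 1: a pattern of links between assets.} Arrange the first $n=m-d+1\geq3$ assets on a cycle, and call the other $d-1$ assets \emph{hubs}. An \emph{arc} is an ordered pair of neighbors on the cycle, so there are $2n$ arcs. Define a symmetric matrix $G$ with zero diagonal as follows. It equals $1$ on arcs, $2$ on off-diagonal pairs that involve a hub, and $0$ elsewhere. The pair $(k,l)$ is \emph{required} if $k=l$ or $G_{kl}\neq0$. In that case we also say that asset $k$ requires price $l$.

\begin{lem}\label{lem:cycle}
Every admissible tree omits a required pair. If the only required pair it omits is an arc $(k,l)$, then it is layered, and it anchors $l$ and every hub. For each arc, there is such a tree.
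\end{lem}

\begin{proof}
Fix a signal $s_j$, and consider the neighbors of each value in the clique $p\cup\{s_j\}$. These sets are nested, since otherwise there would be a chordless cycle of length four. Rank the assets so that the sets increase: $N_1\subset\dots\subset N_m$. The set $N_a$ and the values of rank at least $a$ form a clique, so $|N_a|\leq d+a$.

For $1\leq a\leq n-2$, any $a$ assets together require at least $d+a+1$ prices. Indeed, a hub requires all $m\geq d+a+1$ prices, while $a$ assets on the cycle require the $d-1$ hub prices and at least $a+2$ others. So one of the first $a$ assets requires a price outside $N_a$. This proves the first claim.

Suppose that the arc $(k,l)$ is the only required pair omitted. Then for $a\leq n-2$, the set $N_a$ consists of exactly $d+a$ prices, and it contains neither $p_l$ nor $s_j$. The first $n-1$ assets either include a hub or require every price at least twice, so $N_{n-1}$ contains every price. Hence any value adjacent to $s_j$ or to $p_l$ is anchored. Since $j$ was arbitrary, the second claim follows.

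For the last claim it suffices, by symmetry, to treat the arc $(1,n)$. For $a\leq n-2$, join $v_a$ to $p_1,\dots,p_{a+1}$ and to the hub prices. Join the other values to all prices, and add the edges needed for admissibility. The neighborhoods are nested, so the graph is chordal. Its largest cliques have $m+d+1$ members.
\end{proof}

\emph{Step 2: the economy.} Choose an $m\times J$ matrix $U$ with orthonormal rows, with no zero entry, and with every $m$ columns linearly independent. For small $\lambda,\tau>0$, set
\[
\Sigma_v^{-1}=\Lambda=\Id+\lambda G+\lambda^2\one\one^\top,\qquad
\Sigma^i=\Id+\frac{U^\top U}{I-1},\qquad
C^i=\frac{\tau\,U^\top\Lambda}{\sqrt{I-1}} .
\]
This economy is regular. Since $U\Sigma^i=\frac I{I-1}U$, we have
\[
f=\tau\,\Omega\Lambda\,\frac{\sqrt{I-1}}{I}\sum_iUs^i,\qquad
\lim_{\tau\to0}\frac f\tau=\phi:=\frac{\sqrt{I-1}}{I}\sum_iU\epsilon^i .
\]
The vector $\phi$ is standard normal. Given $\phi$, the vector $\epsilon^i$ has law $N(U^\top\phi/\sqrt{I-1},\Id)$.

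Let $T$ be a set of at most $K$ signals, and let $U_T$ consist of the corresponding columns. At least $m$ columns remain, so $U_TU_T^\top\prec\Id$. Hence there is $\theta\in(\frac12,1]$ such that, for all such $T$,
\begin{equation}\label{eq:theta}
\Var(\phi\mid\epsilon^i_T)=\left(\Id+\frac{U_TU_T^\top}{I-1}\right)^{-1}\succeq\theta\,\Id .
\end{equation}

Let $\beta=2n/(2n-1)\leq6/5$. Let $D^*$ equal $\beta$ on arcs and $G$ elsewhere. Let $\mathcal D$ be the cube of matrices whose entries are within $\rho$ of those of $D^*$, where $\rho>0$ is small and is fixed before $\lambda$ and $\tau$. Put
\[
Y=\Id+\lambda D,\qquad A(D)=Y^{-1}\Lambda .
\]
We will verify (H1) and (H2) for small $\lambda$ and much smaller $\tau$. All estimates below are uniform in $D\in\mathcal D$.

\emph{Step 3: expansion in $\tau$.} Fix a small $\lambda$. Let $p=A(D)f$ and $y=(p/\tau,s^i)$. Rescaling the prices does not change any divergence. The covariance matrix $S_\tau$ of $(v,y)$ extends smoothly to $\tau=0$, where $v$ is independent of $y=(A(D)\phi,\epsilon^i)$.

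The matrix $S_0^{-1}$ is nonzero at every pair of values and at every price-signal pair. It is zero between distinct signals and between $v$ and $y$. In a chordal graph, the common neighbors of two nonadjacent vertices form a clique. Since $J>K$, a tree that joins all prices to all signals must therefore make the prices a clique. So the trees with zero divergence at $\tau=0$ are exactly the admissible ones.

Both $\Omega$ and $\Var(y)$ are even in $\tau$, and $v$ given $y$ has law $N(f,\Omega)$. So the derivative of $S_\tau^{-1}$ at zero has vanishing diagonal blocks and has $(v,y)$ block $-(Y,0)$.

Let $R$ be admissible. The matrix $\Theta_R(S_\tau)$ is smooth in $\tau$ and equals $S_0^{-1}$ at zero. Its inverse agrees with $S_\tau$ on the diagonal and the edges. Differentiating this condition shows that the derivative of $\Theta_R(S_\tau)$ at zero is the orthogonal projection of that of $S_\tau^{-1}$ onto the symmetric matrices supported on those entries. The inner product is $\tr(S_0XS_0X')$, for which the diagonal blocks are orthogonal to the off-diagonal ones. Also, the divergence equals $\frac14\tr[(S_0(\Theta_R(S_\tau)-S_\tau^{-1}))^2]+O(\tau^3)$.

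Accordingly, put $|Z|_\lambda^2=\tr(\Sigma_vZ\Var(y)Z^\top)$, evaluated at $\tau=0$. Let $Z_R$ be the projection of $(Y,0)$, in this norm, onto the matrices supported on the edges between $v$ and $y$. Let $Z_R^p$ be its price block. Returning to the original units for $p$, we obtain
\begin{equation}\label{eq:expand}
\begin{aligned}
2D_{KL}(\nu\|\nu_R)/\tau^2&=|Z_R-(Y,0)|_\lambda^2+O(\tau),\\
\Theta_{vv}+\Theta_{vp}&=\Lambda-Z_R^p+O(\tau).
\end{aligned}
\end{equation}

\emph{Step 4: expansion in $\lambda$.} Let $\lambda\to0$. Choose $\tau=\tau(\lambda)>0$ so small that the remainders in \eqref{eq:expand} are $o(\lambda^2)$, and that no inadmissible tree is optimal. The squared norm $|Z|_\lambda^2$ converges to $\sum_k\Var(Z_{k\cdot}(\phi,\epsilon^i))$.

If $R$ omits a pair $(k,k)$, then $|Z_R-(Y,0)|_\lambda$ stays away from zero. Otherwise the projection fixes $(\Id,0)$, and by linearity
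\begin{equation}\label{eq:cost}
\frac{2D_{KL}(\nu\|\nu_R)}{\tau^2\lambda^2}\to c_R(D)=\sum_k\Var\left(D_{k\cdot}\phi\ \middle|\ \text{neighbors of }v_k\text{ in }(\phi,\epsilon^i)\right).
\end{equation}
Here $\phi$ stands for the prices and $\epsilon^i$ for the signals. Trees of the second kind exist by Lemma \ref{lem:cycle}, so only they can be optimal for small $\lambda$.

If $v_k$ is not adjacent to some price, its signal neighbors form a clique, so there are at most $K$ of them. By \eqref{eq:theta},
\[
c_R(D)\geq\theta\sum_{(k,l)\text{ omitted}}D_{kl}^2 .
\]
If $R$ is layered, each value is adjacent either to all prices or to no signal. Let $E_R$ have entry $0$ at omitted pairs and $1$ elsewhere, and let $\circ$ denote the entrywise product. Then
\begin{equation}\label{eq:limit}
c_R(D)=\sum_{(k,l)\text{ omitted}}D_{kl}^2,\qquad
\frac{\Theta_{vv}+\Theta_{vp}}\lambda\to G-E_R\circ D .
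\end{equation}

Call an admissible tree an \emph{arc tree} if it omits one arc and no other required pair. By Lemma \ref{lem:cycle}, arc trees are layered, so their cost $c_R(D)$ is $\beta^2+O(\rho)$. Any other tree covered by \eqref{eq:cost} omits two arcs or a pair with $G_{kl}=2$. Its cost is at least $2\theta\beta^2-O(\rho)$. Since $2\theta>1$, we can fix $\rho<\min\{\beta-1,m^{-2}\}$ so that arc trees are strictly cheaper throughout $\mathcal D$. For small $\lambda$, every optimal tree is then an arc tree. This proves (H1).

\emph{Step 5: market clearing spreads traders across all arcs.} Suppose that (H2) fails along a sequence $\lambda\to0$. Average the $\mu^i$ with weights proportional to $r^i$, and pass to a limit. By \eqref{eq:cost} and \eqref{eq:limit}, we obtain $D\in\mathcal D$ and a distribution $\bar\mu$ over arc trees that minimize $c_R(D)$, with
\begin{equation}\label{eq:fixed}
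D=\Pi(D+G-q\circ D),\qquad q=\sum_R\bar\mu(R)E_R .
\end{equation}
We show that $D$ is interior and that $\bar\mu$ anchors each asset with positive probability. Both properties then hold near the limit, which is a contradiction.

Let $w_a$ be the probability that arc $a$ is omitted, so that $\sum_aw_a=1$. By \eqref{eq:fixed}, $D_a$ is the point of $[\beta-\rho,\beta+\rho]$ nearest to $1/(1-w_a)$, which we read as $+\infty$ if $w_a=1$. Let $a$ maximize $w$, and let $b$ minimize it. Then $w_a\geq1/(2n)\geq w_b$, so $D_a\geq\beta\geq D_b$.

Since $w_a>0$, some tree that omits $a$ minimizes the cost. It costs at least $D_a^2$. An arc tree that omits $b$ costs at most $D_b^2+m^2\rho^2$. As $D_a+D_b>2$, we get
\[
D_a-D_b\leq m^2\rho^2/2<\rho .
\]
So the entries of $D$ on all arcs lie strictly between $\beta-\rho$ and $\beta+\rho$. Since $\beta-\rho>1$, every arc is omitted with positive probability.

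By Lemma \ref{lem:cycle}, every asset is then anchored with positive probability, and so all entries of $q$ are positive. At a pair that is not an arc, either $G_{kl}=0$ or $q_{kl}=1$. In both cases $G_{kl}-q_{kl}D_{kl}=q_{kl}(D^*_{kl}-D_{kl})$, and \eqref{eq:fixed} forces $D_{kl}=D^*_{kl}$. Thus $D$ is interior. This proves (H2), and Lemma \ref{lem:sufficient} gives the result.

\emph{The case $d\geq m-1$.} Make every asset a hub, put $D^*=G$, and use the same economy. The expansions \eqref{eq:expand}, \eqref{eq:cost} and \eqref{eq:limit} are unchanged. Since $2m\leq K+1$, there is now an admissible tree that omits nothing, and it has cost zero. Omitting an off-diagonal pair costs at least $\theta(2-\rho)^2$. So for small $\lambda$ every optimal tree anchors every asset, and \eqref{eq:fixed} forces $D=D^*$. Again (H1) and (H2) hold. \qed

\subsection{Details for Section \ref{sec:one}}

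Let $N=IJ\geq4$ and $p=f$, which is proportional to the sum of all signals. Orient a tree of order two with $p$ first. The variance of a signal given its parents is
\begin{itemize}
\item at least $\sigma_\epsilon^2$ if $p$ is not a parent;
\item $\sigma_\epsilon^2(1-\frac1N)$ if the parents are $\{p\}$ or $\{p,v\}$;
\item $\sigma_\epsilon^2(1-\frac1{N-1})$ if the parents are $p$ and another signal.
\end{itemize}
The last option is not available to the first signal. The variance of $v$ given its parents is at least $\Omega$, with equality only if $p$ is a parent.

The tree that joins $p$ to everything and joins the signals in a path attains all these bounds at once. So every optimal tree joins $p$ to everything and joins the signals in a connected graph. Lemma \ref{lem:anchored} applies. In such a tree, $v$ is adjacent to at most one signal, since otherwise the complete graph on four vertices would be a minor.

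\subsection{Proof of Theorem \ref{thm:redundant}}

Form $2m$ disjoint groups of $K+1$ signals. For small $t>0$, let $\Sigma$ be block diagonal. Its block on each group is $\Id-\frac{1-t}{K+1}\one\one^\top$, and its block on any remaining signals is $\Id$. Set $\Sigma_v=\Id$, $\Sigma^i=\Sigma$ and $C^i=\Sigma^{1/2}U^\top$, where $U$ is a fixed $m\times J$ matrix with orthonormal rows.

This economy is regular. The mutual information $\iota=\mathcal I(s^i;f)$ does not depend on $t$, as one sees by replacing each $s^i$ with $\Sigma^{-1/2}s^i$. Also $\Sigma\preceq\Var(s^i)\preceq2\Sigma$. In a tree on the signals, the variance of a signal given its parents therefore lies in $[t,2(K+1)t]$ if its family is a group. Otherwise it lies in $[\frac1{K+1},2]$. Hence, as $t\to0$,
\begin{equation}\label{eq:groups}
L_{R[s]}=(\text{number of groups that are cliques in }R)\cdot\ln t+O(1).
\end{equation}

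By the chain rule, each term of \eqref{eq:L} rises by at most $2\mathcal I(s^i;v,\hat p)$ when the edges between signals and market variables are removed. So
\[
L_R\geq L_{R[s]}+L_{R[v,p]}-2(J+2m)\,\mathcal I(s^i;v,\hat p).
\]
Along equilibria with $\ell(p)\to0$, we have $\mathcal I(s^i;v,\hat p)\leq\mathcal I(s^i;v,p)\to\iota$. Compare an optimal tree $R$ with the disjoint union of $R[v,p]$ and the group cliques. By \eqref{eq:groups}, if $t$ is small, then every group is eventually a clique of $R$. The inequalities that exclude the other trees are strict, so the same conclusion holds in a neighborhood of this economy.

Suppose that aggregation does not fail at a generic economy in this neighborhood. By Lemma \ref{lem:dense}, there is a tree in which every group is a clique and every signal has a market neighbor. Start from the subgraph on the $2m$ market variables, and add the groups one at a time. The number of components never rises, and it can fall at most $2m-1$ times. So when some group is added, all its existing neighbors lie in one component. Every member of the group has a neighbor there. Contracting that component produces a complete graph on $K+2$ vertices, which is impossible.

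Aggregation thus fails at almost every economy in the neighborhood. As in the proof of Theorem \ref{thm:below}, the exceptions lie in a closed set of measure zero. \qed

\subsection{Proof of Theorem \ref{thm:values}}

The markets for different assets can be treated separately. Fix $k$, and put $e=f_k-p_k$ and
\[
\pi^i_j=\E[e\mid p_k,s^i_j]=\E[v_k\mid p_k,s^i_j]-p_k .
\]
The residual variance is $\|v_k-p_k\|^2-\|\pi^i_j\|^2$, so each trader maximizes $\|\pi^i_j\|$. Let $\bar\pi=\max_{i,j}\|\pi^i_j\|$. We have $\E[\pi^i_je]=\|\pi^i_j\|^2$, and residual variances are at most $\Var(v_k)$. So aggregate demand $x_k$ satisfies $\E[x_ke]\geq c_1\bar\pi^2$ for a constant $c_1>0$.

Next, $|\E[es^i_j]|\leq\bar\pi\|s^i_j\|$ and $|\E[ep_k]|\leq\bar\pi\|p_k\|$. Since $f_k$ is a fixed linear combination of signals,
\[
\|e\|^2=\E[ef_k]-\E[ep_k]\leq\bar\pi\,(c_2+\|e\|)
\]
for a constant $c_2>0$. Therefore
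\begin{equation}\label{eq:last}
\E[(x_k-u_k)e]\geq\|e\|\left(\frac{c_1\|e\|^3}{(c_2+\|e\|)^2}-\sigma_u\right).
\end{equation}
In equilibrium the left side is zero. The fraction is increasing in $\|e\|$, so $\|e\|=O(\sigma_u^{1/3})$.

In a regular economy, demands and residual variances are continuous on a small ball around $f_k$. For small $\sigma_u$, the right side of \eqref{eq:last} is positive on its boundary. Lemma \ref{lem:ball} gives an equilibrium. \qed

\begin{thebibliography}{99}

\bibitem[Admati(1985)]{Admati}
A.~R. Admati. A noisy rational expectations equilibrium for multi-asset securities markets. \emph{Econometrica}, 53:629--657, 1985.

\bibitem[Allen(1981)]{Allen}
B.~Allen. Generic existence of completely revealing equilibria for economies with uncertainty when prices convey information. \emph{Econometrica}, 49:1173--1199, 1981.

\bibitem[Bochnak et~al.(1998)]{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

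\bibitem[Chow and Liu(1968)]{CL}
C.~K. Chow and C.~N. Liu. Approximating discrete probability distributions with dependence trees. \emph{IEEE Transactions on Information Theory}, 14:462--467, 1968.

\bibitem[Collina et~al.(2025)]{Collina}
N.~Collina, I.~Globus-Harris, S.~Goel, V.~Gupta, A.~Roth, and M.~Shi. Collaborative prediction: Tractable information aggregation via agreement. arXiv:2504.06075, 2025.

\bibitem[Dempster(1972)]{Dempster}
A.~P. Dempster. Covariance selection. \emph{Biometrics}, 28:157--175, 1972.

\bibitem[Diestel(2017)]{Diestel}
R.~Diestel. \emph{Graph Theory}. Springer, fifth edition, 2017.

\bibitem[Ellis et~al.(2026)]{EPZ}
A.~Ellis, M.~Piccione, and S.~Zhang. Equilibrium information aggregation under machine learning. arXiv:2607.13670, 2026.

\bibitem[Esponda and Pouzo(2016)]{EP}
I.~Esponda and D.~Pouzo. Berk--Nash equilibrium: A framework for modeling agents with misspecified models. \emph{Econometrica}, 84:1093--1130, 2016.

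\bibitem[Friedman et~al.(1997)]{FGG}
N.~Friedman, D.~Geiger, and M.~Goldszmidt. Bayesian network classifiers. \emph{Machine Learning}, 29:131--163, 1997.

\bibitem[Hellwig(1980)]{Hellwig}
M.~F. Hellwig. On the aggregation of information in competitive markets. \emph{Journal of Economic Theory}, 22:477--498, 1980.

\bibitem[Jordan(1983)]{Jordan}
J.~S. Jordan. On the efficient markets hypothesis. \emph{Econometrica}, 51:1325--1343, 1983.

\bibitem[Kearns et~al.(2025)]{KRR}
M.~Kearns, A.~Roth, and E.~Ryu. Networked information aggregation via machine learning. arXiv:2507.09683, 2025.

\bibitem[Kyle(1989)]{Kyle}
A.~S. Kyle. Informed speculation with imperfect competition. \emph{Review of Economic Studies}, 56:317--355, 1989.

\bibitem[Lauritzen(1996)]{Lauritzen}
S.~L. Lauritzen. \emph{Graphical Models}. Oxford University Press, 1996.

\bibitem[Lou et~al.(2019)]{Lou}
Y.~Lou, S.~Parsa, D.~Ray, D.~Li, and S.~Wang. Information aggregation in a financial market with general signal structure. \emph{Journal of Economic Theory}, 183:594--624, 2019.

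\bibitem[Milgrom and Stokey(1982)]{MS}
P.~Milgrom and N.~Stokey. Information, trade and common knowledge. \emph{Journal of Economic Theory}, 26:17--27, 1982.

\bibitem[Molavi et~al.(2024)]{MTV}
P.~Molavi, A.~Tahbaz-Salehi, and A.~Vedolin. Model complexity, expectations, and asset prices. \emph{Review of Economic Studies}, 91:2462--2507, 2024.

\bibitem[Shimao(2026)]{Shimao}
H.~Shimao. The opposing informational effects of AI trading. arXiv:2611.18872, 2026.

\bibitem[Spiegler(2016)]{Spiegler}
R.~Spiegler. Bayesian networks and boundedly rational expectations. \emph{Quarterly Journal of Economics}, 131:1243--1290, 2016.

\bibitem[Srebro(2001)]{Srebro}
N.~Srebro. Maximum likelihood bounded tree-width Markov networks. In \emph{Uncertainty in Artificial Intelligence}, 2001. arXiv:1301.2311.

\end{thebibliography}

\end{document}
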